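# Askey–Wilson polynomials have $q$-Racah coefficients: a proof by interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Area proved that the coefficients of an Askey–Wilson polynomial in the basis $(az,a/z;q)_k\,(bz,b/z;q)_{n-k}$ are $q$-Racah polynomials times explicit prefactors. We give a short self-contained proof. When $z$ and $1/z$ are replaced by independent variables, the basis becomes a Lagrange basis up to normalisation. The coefficients are then values at the nodes, and those values are the $q$-Racah polynomials by definition. The proof uses no difference equation, orthogonality relation or summation formula.

## 1. The theorem

Write $(y)_k=\prod_{h=0}^{k-1}(1-yq^h)$ and $(y_1,\dots,y_p)_k=(y_1)_k\cdots(y_p)_k$, and let
$$\begin{bmatrix}n\\k\end{bmatrix}=\frac{(q)_n}{(q)_k(q)_{n-k}}.$$
Put $x=(z+z^{-1})/2$. For $a,q\neq0$, the product $\varphi_k(x;a)=(az,a/z)_k$ is a polynomial in $x$ of degree exactly $k$. Fix $n\ge0$, let $\Pi_n$ be the space of polynomials in $x$ of degree at most $n$, and set
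$$\Phi_k(x)=\varphi_k(x;a)\,\varphi_{n-k}(x;b),\qquad 0\le k\le n.$$

We need only the definitions of the two polynomial families [5, §§14.1, 14.2]. With the abbreviations
$$\omega_m=a^{-m}(ab,ac,ad)_m,\qquad t_{m,i}=\frac{(q^{-m},abcd\,q^{m-1})_i}{(q,ac,ad)_i}\,q^i,$$
the Askey–Wilson polynomial is
$$p_m(x)=p_m(x;a,b,c,d\,|\,q)=\omega_m\sum_{i=0}^m t_{m,i}\,\frac{(az,a/z)_i}{(ab)_i}. \tag{1}$$
The $q$-Racah polynomial with parameters $(\alpha,\beta,\gamma,\delta)=(ad/q,\ bc/q,\ q^{-n-1},\ a/b)$, evaluated at $\mu(k)=q^{-k}+aq^{k-n}/b$, is
$$R_m(\mu(k))=\sum_{i=0}^m t_{m,i}\,\frac{(q^{-k},aq^{k-n}/b)_i}{(q^{-n})_i}. \tag{2}$$

**Theorem.** *Let $q,a,b$ be nonzero complex numbers such that*
$$(q)_n\ne0,\qquad (ab)_n\ne0,\qquad a/b\ne q^h\ \text{ for all integers } |h|<n. \tag{3}$$
*Then $\Phi_0,\dots,\Phi_n$ is a basis of $\Pi_n$. For $0\le m\le n$ and all $c,d\in\mathbb C$ with $(ac,ad)_m\neq0$,*
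$$p_m(x)=\omega_m\sum_{k=0}^n w_k\,R_m(\mu(k))\,\Phi_k(x), \tag{4}$$
*where*
$$w_k=\begin{bmatrix}n\\k\end{bmatrix}\frac{q^{-k(n-k)}}{(ab)_n\,(aq^{k-n}/b)_k\,(bq^{-k}/a)_{n-k}}. \tag{5}$$

This is Area's connection theorem [1, Theorem 5.4] under weaker hypotheses. Section 4 matches the two statements in every detail.

## 2. Previous work and what is new

**Area's proof.** The only proof of (4) that I know in the literature is the original one [1, §5 and Appendix A]. It proceeds as follows.

1. A pole analysis shows that the Askey–Wilson operator acts tridiagonally on the $\Phi_k$.
2. The off-diagonal entries are computed as residues and gauged into those of the $q$-Racah difference equation.
3. The diagonal entries are matched by cancelling residues at six poles.
4. Simplicity of the spectrum identifies the coefficients, and a telescoping product gives the prefactor.

The basis property is a separate lemma there.

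**Earlier results.** The case $m=0$ of (4) is the terminating very-well-poised ${}_6\phi_5$ summation of Rogers [2, (II.21)]. Simeonov and Goldman [8] obtained it by blossoming, as the partition of unity for their Askey–Wilson Bernstein basis (see [1, Remark 3.2]).

That case, with coefficients in the form (5), is also a specialisation of Rosengren's binomial theorem for the $\varphi_k$ [7, §3]. Rosengren splits a linear factor to obtain a Pascal recurrence, guesses its solution, and verifies the guess. He also determined exactly when the $\Phi_k$ form a basis [7, Lemma 3.1].

These results offer a second route to (4), shorter than Area's. One proves the summation, applies it with $(n,a)$ replaced by $(n-i,aq^i)$, and multiplies by $\varphi_i(x;a)$. One then rewrites the shifted coefficients in terms of the unshifted ones, substitutes into (1), and interchanges the sums. I have not seen this written out for (4), but it is the method of [7, §3], and a simpler proof should improve on it too.

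**What is new.** The contribution of this note is the proof. Of the second route it keeps only the opening step, the splitting of a linear factor, which it performs in two variables. That step is used only to show that an expansion exists. Evaluation at $n+1$ points then gives the prefactor and the $q$-Racah polynomial together.

No recurrence is solved, no closed form has to be known in advance, and no series is summed or rearranged. The Rogers summation and the basis property come out as consequences.

**Related ideas.** The device has a classical model. Stancu's one-parameter family of bases [9] contains both the Bernstein basis and a Lagrange basis, and its degree-elevation rule does not depend on the parameter (see Goldman [3]). Below, the product $rs$ plays the role of that parameter.

Two-variable products $(ar,as)_i$ occur in the work of Kuznetsov and Sklyanin [6]. Integral operators that rescale Askey–Wilson parameters appear in [4, §6]. No result from these papers is used here.

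## 3. Proof of the theorem

On the set $\Omega=\{(r,s)\in\mathbb C^2:(abrs)_n\neq0\}$, define
$$E_{i,j}(r,s)=\frac{(ar,as)_i\,(br,bs)_j}{(abrs)_{i+j}},\qquad i,j\ge0,\quad i+j\le n.$$
Let $V$ be the $\mathbb C$-linear span of the $n+1$ functions $E_{k,n-k}$.

**Step 1. Every $E_{i,j}$ lies in $V$.** Let $i+j<n$, and put $u=aq^i$ and $v=bq^j$. Multiply the identity
$$(u-v)(1-uvrs)=u(1-vr)(1-vs)-v(1-ur)(1-us)$$
by $E_{i,j}/(1-uvrs)$. This gives
$$(u-v)\,E_{i,j}=u\,E_{i,j+1}-v\,E_{i+1,j}.$$
The numbers $u,v$ do not depend on $(r,s)$, and $u\ne v$ by (3). The claim follows by downward induction on $i+j$.

**Step 2. Interpolation in $V$.** For $0\le k\le n$, let $P_k$ be the point $(r,s)=(q^{-k}/a,\ q^{k-n}/b)$. At this point $abrs=q^{-n}$, so $P_k\in\Omega$, and
$$E_{i,j}(P_k)=\frac{(q^{-k},\,aq^{k-n}/b)_i\;(bq^{-k}/a,\,q^{k-n})_j}{(q^{-n})_{i+j}}. \tag{6}$$
This vanishes if $i>k$ or $j>n-k$. Hence $E_{l,n-l}(P_k)=0$ for $l\ne k$.

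For $l=k$, the identity $(q^{-h})_h=(-1)^hq^{-h(h+1)/2}(q)_h$ gives
$$E_{k,n-k}(P_k)=q^{k(n-k)}\begin{bmatrix}n\\k\end{bmatrix}^{-1}(aq^{k-n}/b)_k\,(bq^{-k}/a)_{n-k}.$$
This is nonzero by (3), and in the notation (5) it equals $1/\big((ab)_nw_k\big)$.

Now write any $F\in V$ as a combination of the $E_{k,n-k}$ and evaluate at each $P_k$. We obtain
$$F=(ab)_n\sum_{k=0}^n w_k\,F(P_k)\,E_{k,n-k}. \tag{7}$$
At the point $(r,s)=(z,1/z)\in\Omega$, this reads
$$F(z,1/z)=\sum_{k=0}^n w_k\,F(P_k)\,\Phi_k(x). \tag{8}$$

**Step 3. Conclusion.** Take $F=\sum_{i=0}^m t_{m,i}E_{i,0}$, which lies in $V$ by Step 1. By (1), $\omega_mF(z,1/z)=p_m(x)$. By (2) and (6), $F(P_k)=R_m(\mu(k))$. So (8), multiplied by $\omega_m$, is (4).

Finally, (8) with $F=E_{i,0}$ shows that the span of the $\Phi_k$ contains $\varphi_i(x;a)$ for every $0\le i\le n$. The $n+1$ polynomials $\Phi_k$ therefore span $\Pi_n$, and so they form a basis. $\qquad\blacksquare$

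## 4. Agreement with Area's statement

**Hypotheses.** Area assumes that

- $0<q<1$ and $abcd\ne0$;
- $a/b\ne q^h$ for $|h|\le n+1$;
- $(ab,ac,ad,bc,bd)_n\ne0$;
- $a^2$, $b^2$ and $abcd$ avoid certain powers of $q$.

These assumptions imply ours.

**The prefactor.** Area writes $p_m=\sum_kA_k(n,m)\binom nk\Phi_k$. His assertion is that $A_k(n,m)=\pi_{n,k}\,\omega_m\,R_m(\mu(k))$, where
$$\binom nk\pi_{n,k}=q^k\begin{bmatrix}n\\k\end{bmatrix}\frac{1-bq^{n-2k}/a}{(ab)_n\,(b/a)_{n-k}\,(1-bq^{n-k}/a)\,(aq/b)_k}. \tag{9}$$
We check that the right side is $w_k$. Put $\tau=b/a$ and $l=n-k$. Grouping the factors of $\prod_{h=-k}^{l}(1-\tau q^h)$ in two ways gives
$$(\tau q^{-k})_l\,(1-\tau q^{l-k})\,(\tau q^{l-k+1})_k=(\tau q^{-k})_k\,(\tau)_{l+1}.$$
Reverse the two products with subscript $k$, using $(y)_k=(-y)^kq^{k(k-1)/2}(q^{1-k}/y)_k$. The result is
$$q^{k(l+1)}\,(\tau q^{-k})_l\,(1-\tau q^{l-k})\,(q^{-l}/\tau)_k=(q/\tau)_k\,(\tau)_{l+1}.$$
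This says that (5) and (9) are the same rational function.

**The supplementary assertions.** Since $R_0=1$ and $\omega_0=1$, we have $\pi_{n,k}=A_k(n,0)$ and $\sum_kw_k\Phi_k=1$. By the basis property, this is the only normalisation of the $\Phi_k$ that sums to $1$. It is therefore the normalisation of Simeonov and Goldman.

Since $R_m(\mu(0))=1$, the quotient $A_0(n,m)/A_0(n,0)$ equals $\omega_m$, which does not depend on $n$. From (5),
$$\pi_{n,0}=\frac1{(ab,b/a)_n},\qquad \pi_{n,n}=\frac1{(ab,a/b)_n}.$$

**Exceptional parameters.** Area interprets apparent singularities by rational continuation wherever the connection matrix remains defined. For $0<q<1$ and $ab\neq0$, that is exactly the range (3), as observed in [7, Lemma 3.1].

To see this, note that at $z=a$ every $\Phi_k$ with $k>0$ vanishes, while $\Phi_0=(ab,b/a)_n$. At $z=b$ every $\Phi_k$ with $k<n$ vanishes, while $\Phi_n=(ab,a/b)_n$. If (3) fails, the $\Phi_k$ thus have a common zero and are not a basis.

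Formula (5) is regular throughout (3), so it supplies the continuation of (9) to $a/b=q^{\pm n}$. Also, $p_m$ and $\omega_mR_m(\mu(k))$ are polynomials in $c,d$, because each $\omega_mt_{m,i}$ is. Read in this way, (4) holds for all $c,d\in\mathbb C$.

## 5. Two remarks

These remarks are not needed for the theorem.

**The tridiagonal action is a corollary.** Assume Area's hypotheses, under which $p_0,\dots,p_n$ is a basis of $\Pi_n$. By [5, §§14.1, 14.2], $p_m$ is an eigenfunction of the Askey–Wilson operator with eigenvalue $(q^{-m}-1)(1-abcd\,q^{m-1})$. The vector $(R_m(\mu(k)))_{k=0}^n$ is an eigenvector of the tridiagonal $q$-Racah difference matrix with the same eigenvalue.

By (4), that vector is the coordinate vector of $p_m/\omega_m$ in the basis $w_k\Phi_k$. Hence the matrix of the Askey–Wilson operator in this basis is the $q$-Racah difference matrix. This is what the residue calculations of [1] establish directly.

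**The Wilson/Racah case needs no limit.** Let $\langle y\rangle_i=y(y+1)\cdots(y+i-1)$, and take
$$E_{i,j}=\frac{\langle A+r\rangle_i\langle A+s\rangle_i\,\langle B+r\rangle_j\langle B+s\rangle_j}{\langle A+B+r+s\rangle_{i+j}}.$$
With $u=A+i$ and $v=B+j$, Step 1 uses the identity
$$(u-v)(u+v+r+s)=(u+r)(u+s)-(v+r)(v+s).$$
Step 2 uses the nodes $P_k=(-A-k,\ k-n-B)$. Provided $A-B$ is not an integer of absolute value less than $n$, every linear combination $F$ of the $E_{i,j}$ with $i+j\le n$ satisfies
$$F=\sum_{k=0}^n\binom nk\frac{F(P_k)}{\langle A-B+k-n\rangle_k\,\langle B-A-k\rangle_{n-k}}\,E_{k,n-k}.$$
For $m\le n$ and $\langle A+B\rangle_n\langle A+C\rangle_m\langle A+D\rangle_m\ne0$, apply this to
$$F={}_4F_3\!\left[\begin{matrix}-m,\ m+A+B+C+D-1,\ A+r,\ A+s\\ A+C,\ A+D,\ A+B+r+s\end{matrix};1\right].$$
On the line $s=-r$ this is a normalised Wilson polynomial in $-r^2$, and at $P_k$ it is a Racah polynomial. This gives the Wilson/Racah connection that [1, Proposition 6.1] obtains by letting $q\to1$.
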